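\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cinf}{C^\infty}
\newcommand{\ccinf}{C_c^\infty}
\newcommand{\cs}{\mathcal{E}^\prime}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Elementary proofs of injectivity and stability \\ for generic generalized Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold with boundary, carrying a family of hypersurfaces that satisfies the Bolker condition. Homan and Zhou proved that the associated Radon transform detects analytic singularities when the data are analytic, and that its injectivity and stability survive perturbation. We give elementary proofs of both theorems. The first follows from one integration by parts, which bounds the largest of a family of moments by half of itself plus an exponentially small error. The second follows from one Fourier estimate and a rescaling. Neither proof uses stationary phase or a symbol calculus.
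\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact Riemannian $n$-manifold with boundary, $n\ge 2$, lying inside an open manifold $M_1$. Given a family $\Sigma$ of hypersurfaces and a nonvanishing weight $w$, the generalized Radon transform $R_wf$ records the weighted integrals of $f$ over the members of $\Sigma$. One asks whether $R_wf$ determines $f$, and whether it does so stably. As in Beylkin \cite{beylkin} and Homan and Zhou \cite{hz}, the hypersurfaces here are the level sets of a defining function $\varphi$. The definitions are recalled in section 2.

Guillemin and Sternberg \cite{gs} showed that the Bolker condition makes $R_w^*R_w$ an elliptic pseudodifferential operator. This does not give injectivity, which can fail for smooth positive weights by an example of Boman \cite{boman}. For analytic weights, Boman and Quinto \cite{bq} obtained uniqueness by analytic microlocal analysis. Frigyik, Stefanov and Uhlmann \cite{fsu} combined analytic uniqueness with a perturbation argument to treat generic families of curves, and Homan and Zhou did the same for hypersurfaces. We give new proofs of the two theorems of \cite{hz}. The first concerns analytic data.

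\begin{theorem}
\label{regularity}
Suppose that $(M_1,g)$, $\varphi$ and $w$ are analytic and that the Bolker condition holds. If $f\in\cs(M_1)$ and $R_wf$ vanishes near $\sigma_0\in\Sigma$, then $\WF_A(f)\cap N^*\sigma_0=\emptyset$.
\end{theorem}

The proof in \cite{hz} uses quasianalytic cut-offs and Sj\"ostrand's complex stationary phase lemma \cite{sjostrand}. It ends with an FBI transform having a general phase and a classical analytic symbol, and so it also relies on Sj\"ostrand's theorem that all such transforms define the same wavefront set. Mazzucchelli, Salo and Tzou \cite{mst} dispensed with the special cut-offs, while retaining the generalized FBI transforms, and extended the result to double fibrations. Busch \cite{busch} treated a class of analytic Fourier integral operators, and Hitrik and Sj\"ostrand \cite{hs} recently approached the double fibration theorem through overdetermined FBI transforms. These results are more general than Theorem \ref{regularity}; see \cite{jr} for a survey.

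Our proof, in section 3, estimates the ordinary Gaussian FBI transform directly. Like \cite{fsu,hz}, we integrate the data against a Gaussian in the direction variable, here over a cube of size $r$ and at frequency $\lambda$. We do not expand this integral. We show that it is $O(e^{-\lambda r^2/4})$ with \emph{any} suitably normalized monomial inserted, and hence with any holomorphic amplitude of norm one. The entire difference between $R_w$ and the Euclidean transform can be put into an amplitude of norm $O(e^{C\lambda r^3})$, which is harmless for small $r$.

Producing moments by differentiating in the direction is an idea of Strichartz \cite{strichartz}, which has also been applied to weights satisfying a differential equation \cite{ab}. Our norm on power series is the one familiar from the Weierstrass division theorem \cite{gr}, and cutting off at a degree proportional to $\lambda$ is customary in analytic microlocal analysis. The step that appears to be new is the absorption inequality \eqref{half}, which replaces both stationary phase and the inversion of an analytic symbol.

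The second theorem concerns smooth data. Fix any compact neighborhood $M'$ of $M$ in $M_1$, and put $K=3n+2$.

\begin{theorem}
\label{stability}
Suppose that $\varphi$ satisfies the Bolker condition and that $R_w$ is injective on $L^2(M)$. There are a neighborhood of $(\varphi,w)$ in $C^K(M'\times S^{n-1})$ and a constant $C$ such that, for every defining function $\tilde\varphi$ and weight $\tilde w$ in this neighborhood, the corresponding transform satisfies
\[
 \|f\|_{L^2(M)}\le C\|\tilde R_{\tilde w}^*\tilde R_{\tilde w}f\|_{H^{n-1}(M_1)},\qquad f\in L^2(M).
\]
In particular, $\tilde R_{\tilde w}$ is injective on $L^2(M)$.
\end{theorem}

In \cite{hz} this is proved, for an unspecified $K$, by computing the symbol of the normal operator and applying the elliptic and continuity theorems of the pseudodifferential calculus. In section 4 we write the kernel in polar coordinates, as in \cite{fsu}, and bound it by the classical device of Fourier transforming in both variables. That one bound gives the continuity in $(\varphi,w)$. By Korn's method of freezing coefficients it also gives the elliptic estimate. The concluding compactness and perturbation argument is that of \cite{fsu,hz}. We do not claim that our $K$ is optimal.

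Together the theorems give the generic result of \cite{hz}. Neither Theorem \ref{stability} nor the corollary requires $(M,g)$ to be analytic.

\begin{cor}
\label{generic}
Among the pairs $(\varphi,w)$ satisfying the Bolker condition, those for which $R_w$ is injective and stable on $L^2(M)$ form an open, dense set in the $C^K$ topology. If $(M_1,g)$ is analytic, this set contains all analytic pairs.
\end{cor}

\section{Generalized Radon Transforms}

We use the definitions of \cite[Section 2]{hz}. Functions in $L^2(M)$ are extended by zero, and a \emph{weight} is a nowhere vanishing $w\in\cinf(M_1\times S^{n-1})$.

\begin{defn}
A real $\varphi\in\cinf(M_1\times(\R^n\setminus 0))$ is a \emph{defining function} if it is positively homogeneous of degree one in $\theta$, with $d_x\varphi\ne0$ and $\det(\partial_x\partial_\theta\varphi)>0$. It satisfies the \emph{Bolker condition} if every map $x\mapsto d_\theta\varphi(x,\theta)$ is injective and every map $\theta\mapsto d_x\varphi(x,\theta)$ is onto $T_x^*M_1\setminus0$.
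\end{defn}

The surjectivity is automatic, since $\theta\mapsto d_x\varphi/|d_x\varphi|$ is a local diffeomorphism between compact connected spheres. The injectivity says that, for any fixed $\theta_0$, the local diffeomorphism $x\mapsto d_\theta\varphi(x,\theta_0)$ is a \emph{global} chart, analytic when $\varphi$ is. We may therefore regard $M_1$ as an open subset of $\R^n$.

The family $\Sigma$ consists of the hypersurfaces $\{\varphi(\cdot,\theta)=s\}$, with $(s,\theta)\in\R\times S^{n-1}$, and $R_wf(s,\theta)$ is the integral of $w(\cdot,\theta)f$ over such a hypersurface with respect to Riemannian area. Write $d\Vol=\rho\,dx$ and $a=w\,|d_x\varphi|_g\,\rho$. The coarea formula gives
\begin{equation}
\label{coarea}
 \int_\R R_wf(s,\theta)\,G(s)\,ds=\big\langle f,\ a(\cdot,\theta)\,G(\varphi(\cdot,\theta))\big\rangle,\qquad G\in\cinf(\R),
\end{equation}
where the pairing is bilinear and refers to $dx$. This also defines $R_wf$ for $f\in\cs(M_1)$. The adjoint with respect to $d\Vol$ and $ds\,d\theta$ is
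\begin{equation}
\label{adjoint}
 R_w^*u(x)=\rho(x)^{-1}\int_{S^{n-1}}\overline{a(x,\theta)}\,u(\varphi(x,\theta),\theta)\,d\theta .
\end{equation}
We extend $a$ to $\theta\in\R^n\setminus0$ as a function homogeneous of degree zero.

\section{Microlocal regularity}

We use the standard description of the analytic wavefront set by Gaussians; see \cite[Section 6]{sjostrand} or \cite[Chapter 3]{martinez}.

\begin{defn}
Let $f\in\cs(\R^n)$ and $\xi_0\ne0$. Then $(x_0,\xi_0)\notin\WF_A(f)$ if, for some $c>0$,
\[
 \big\langle f,\ e^{-i\lambda x\cdot\xi-\lambda|x-y|^2/2}\big\rangle=O(e^{-c\lambda})\qquad\text{as }\lambda\to\infty,
\]
uniformly for $(y,\xi)$ in a neighborhood of $(x_0,\xi_0)$.
\end{defn}

Up to complex conjugation and a harmless cut-off, this is the definition in \cite{hz} with a quadratic phase and amplitude one. As usual, $\WF_A(f)$ is a conic set, invariant under analytic changes of coordinates, and it is empty only if $f$ is analytic \cite[Sections 8.4, 8.5, 9.6]{hormander}.

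\begin{prop}
\label{main}
Let $\varphi$ satisfy the Bolker condition, let $\varphi$ and $a$ be analytic, and let $f\in\cs(M_1)$. If $R_wf=0$ near $(s_0,\theta_0)$ and $\varphi(x_0,\theta_0)=s_0$, then $(x_0,\pm d_x\varphi(x_0,\theta_0))\notin\WF_A(f)$.
\end{prop}

\begin{proof}
Use the global chart $x\mapsto d_\theta\varphi(x,\theta_0)-d_\theta\varphi(x_0,\theta_0)$, in which $x_0=0$. Let $L\subset M_1$ be a compact neighborhood of $\supp f\cup\{0\}$, and choose $m$ with $|\langle f,u\rangle|\le C\|u\|_{C^m(L)}$. Put
\[
 \Phi(x,\eta)=\varphi(x,\theta_0+\eta)-\varphi(0,\theta_0+\eta),
\]
and abbreviate $a(x,\theta_0+\eta)$ to $a$. Both functions extend holomorphically to a complex neighborhood of $L\times\{0\}$. We have $\Phi(0,\eta)=0$ and $\partial_\eta\Phi(x,0)=x$, while Euler's identity gives $\Phi(x,0)=x\cdot\theta_0$. Hence $d_x\varphi(x_0,\theta_0)=\theta_0$, and for $x\in L$ and small complex $\eta$,
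\begin{equation}
\label{taylor}
 \Phi=x\cdot(\theta_0+\eta)+F,\qquad F=O(|x||\eta|^2),\qquad \partial_\eta F=O(|x||\eta|).
\end{equation}
By \eqref{coarea} and homogeneity, there is an $\epsilon>0$ such that
\begin{equation}
\label{data}
 \langle f,\ a\,G(\Phi)\rangle=0\qquad\text{for real }|\eta|<\epsilon\text{ and }G\in\ccinf(-2\epsilon,2\epsilon).
\end{equation}

Let $r>0$ be small and let $\lambda\ge r^{-2}$. Constants $C$ are independent of $r$. Constants $C_r$ may depend on $r$, and neither kind depends on $\lambda$ or on the monomials introduced below. Call a quantity \emph{negligible} if it is bounded by $C_re^{-\lambda r^2/4}$. Pairing with $f$ costs at most a factor $C_r\lambda^m$, so any term below whose exponential factor is at most $e^{-\lambda r^2/3}$ is negligible.

Let $Q=[-r,r]^n$, and take $\chi\in\ccinf(2Q)$ equal to one near $Q$. With $\eta^2=\sum\eta_j^2$, define
\[
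 E(x,\eta)=a\,e^{\lambda(i\Phi-r\Phi^2-\eta^2/2)},\qquad
 I(h)=\Big\langle f,\ \chi(x)\int_Q h(x,\eta)E(x,\eta)\,d\eta\Big\rangle .
\]
Set $z=x+i\eta$, so that $(z,\eta)$ are linear coordinates on $\C^{2n}$, and put
\[
 p_{\alpha\beta}=\Big(\frac{z}{6r}\Big)^\alpha\Big(\frac{\eta}{6r}\Big)^\beta,\qquad
 \Big\|\sum c_{\alpha\beta}\,p_{\alpha\beta}\Big\|=\sum|c_{\alpha\beta}| .
\]
This norm is submultiplicative. A fixed holomorphic function vanishing to order $k$ at the origin has norm at most $Cr^k$. On $2Q\times Q$ we have $|z_j|,|\eta_j|\le\sqrt5\,r<3r$, so $p_{\alpha\beta}$ and its $x$-derivatives of order at most $m$ are bounded there by $C_r2^{-|\alpha|-|\beta|}$. Therefore
\begin{equation}
\label{apriori}
 |I(p_{\alpha\beta})|\le C_r\lambda^m2^{-|\alpha|-|\beta|}.
\end{equation}
In particular the largest moment $I_*=\sup_{\alpha,\beta}|I(p_{\alpha\beta})|$ is finite, and $|I(h)|\le I_*\|h\|$ whenever $\|h\|<\infty$.

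\medskip\noindent\emph{Step 1: the moments with $\alpha=0$ are negligible.}
Let $p=p_{0\beta}$. It does not depend on $x$, and $|p|\le1$ when all $|\eta_j|\le r$. We have
\[
 I(p)=\int_Q p\,\langle f,E\rangle\,d\eta-\Big\langle f,\ (1-\chi)\int_Q pE\,d\eta\Big\rangle .
\]
Take $\kappa\in\ccinf(-2\epsilon,2\epsilon)$ equal to one on $[-\epsilon,\epsilon]$. By \eqref{data}, $\langle f,E\rangle=\langle f,(1-\kappa(\Phi))E\rangle$. Here only $|\Phi|\ge\epsilon$ contributes, so the exponential factor is at most $e^{-\lambda r\epsilon^2}$. The first term is thus negligible if $r\le\epsilon^2$.

For the second term, fix $x\in L\setminus Q$ and choose $j$ with $|x_j|=\max_k|x_k|\ge r$. Move the $\eta_j$-integral from $[-r,r]$ to the semicircle
\[
 \eta_j=t+iv\sgn x_j,\qquad t^2+v^2=r^2,\quad v\ge0 .
\]
Since $F$ is real for real $\eta$, \eqref{taylor} gives $\Im\Phi=(1+O(r))|x_j|v$ on this contour. As $v\le r\le|x_j|\le C$, we obtain for small $r$
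\begin{align*}
 \Re\big(i\Phi-r\Phi^2-\eta^2/2\big)&\le-\Im\Phi+r(\Im\Phi)^2+(v^2-t^2)/2\\
 &\le-(1-Cr)|x_j|v+v^2-r^2/2\\
 &\le Cr^3-r^2/2\ \le\ -r^2/3 .
\end{align*}
The same shift applies after differentiating in $x$ under the integral sign. So the second term is negligible too.

\medskip\noindent\emph{Step 2: all moments are negligible.}
We claim that, for small $r$, every $p=p_{\alpha\beta}$ satisfies
\begin{equation}
\label{half}
 |I(p)|\le\tfrac12I_*+C_re^{-\lambda r^2/4}.
\end{equation}
If $\alpha=0$ this follows from Step 1, and if $|\alpha|+|\beta|>\lambda r^2$ it follows from \eqref{apriori}. Otherwise $6rp=z_jp'$ for some $j$ and some monomial $p'=p_{\alpha'\beta}$ of degree less than $\lambda r^2$. Let $\partial_j$ denote the derivative in $\eta_j$ at fixed $x$. Then
\[
 \partial_jE=i\lambda(z_j+q_j)E,\qquad q_j=\partial_jF+2ir\,\Phi\,\partial_j\Phi+\frac{\partial_ja}{i\lambda a},
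\]
and consequently
\[
 \frac1{i\lambda}\,\partial_j(p'E)=\Big(6rp+q_jp'+\frac{\partial_jp'}{i\lambda}\Big)E .
\]
Integrate over $Q$ and pair with $\chi f$. The left side gives boundary terms at $\eta_j=\pm r$, where the exponential factor is at most $e^{-\lambda r^2/2}$, so they are negligible. On the right, $\|q_j\|\le Cr^2$ by \eqref{taylor} and $\lambda^{-1}\le r^2$. Also $\|\partial_jp'\|\le\deg p'/(6r)\le\lambda r/6$. Hence
\[
 |I(p)|\le\Big(Cr+\frac1{36}\Big)I_*+C_re^{-\lambda r^2/4},
\]
which proves \eqref{half}. Taking the supremum over $p$ shows that $I_*$ is negligible.

\medskip\noindent\emph{Step 3: choice of the amplitude.}
For $y,\xi\in\R^n$ with $|y|,|\xi-\theta_0|\le r^2$, take
\[
 h=a^{-1}\exp\lambda\big(ix\cdot(\xi-\theta_0)+x\cdot y-iF+r\Phi^2\big).
\]
Each of the four terms in the bracket has norm at most $Cr^3$, so $\|h\|\le Ce^{C\lambda r^3}$. Fixing $r$ small enough, we get $|I(h)|\le C_re^{-\lambda r^2/5}$. On the other hand, $h$ was chosen so that
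\[
 I(h)=\Big\langle f,\ \chi\,e^{\lambda(ix\cdot\xi+x\cdot y)}\int_Qe^{\lambda(ix\cdot\eta-\eta^2/2)}\,d\eta\Big\rangle .
\]
Replacing $Q$ by $\R^n$ makes a negligible error, because $|\eta|\ge r$ off $Q$ and $|x\cdot y|\le Cr^3$ on $\supp\chi$. The inner integral then equals $(2\pi/\lambda)^{n/2}e^{-\lambda|x|^2/2}$. Removing $\chi$ also makes a negligible error, because $x\cdot y-|x|^2/2\le-r^2/3$ off $Q$. Multiplying by $e^{-\lambda|y|^2/2}\le1$, we arrive at
\[
 \big|\big\langle f,\ e^{i\lambda x\cdot\xi-\lambda|x-y|^2/2}\big\rangle\big|\le C_r\lambda^{n/2}e^{-\lambda r^2/5},
\]
uniformly in $y$ and $\xi$. Thus $(0,-\theta_0)\notin\WF_A(f)$. The same argument applies to $\bar f$ and $\bar a$, and conjugating the resulting estimate gives $(0,\theta_0)\notin\WF_A(f)$.
\end{proof}

Letting $x_0$ range over $\sigma_0$ proves Theorem \ref{regularity}. The proposition also shows that $R_w$ is \emph{injective on $\cs(M_1)$ whenever $\varphi$ and $a$ are analytic}. Indeed, every nonzero covector has the form $d_x\varphi(x,\theta)$, so $R_wf=0$ implies $\WF_A(f)=\emptyset$. Then $f$ is analytic and compactly supported in an open subset of $\R^n$, and so $f=0$.

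\begin{remark}
As noted in \cite{hz}, it is enough for $R_wf$ to be analytic near $(s_0,\theta_0)$. In our proof the only change is in Step 1. By \eqref{coarea},
\[
 \langle f,\kappa(\Phi)E\rangle=e^{-\lambda\eta^2/2}\int\kappa(s)\,u(s,\eta)\,e^{\lambda(is-rs^2)}\,ds,
\]
where, for small $\epsilon$, $u$ is holomorphic in $|s|<2\epsilon$ and bounded uniformly in $\eta$. Replace $[-\epsilon,\epsilon]$ by the upper semicircle. If $2r\epsilon\le1$, then $\Re(is-rs^2)\le-r\epsilon^2$ on the whole contour, so this term is negligible.
\end{remark}

\section{Stability}

Now let $\varphi$ and $w$ be smooth, with $\varphi$ satisfying the Bolker condition, and fix one global chart $M_1\subset\R^n$. Norms without a domain are taken over $\R^n$. Choose a real $\chi\in\ccinf(\operatorname{int}M')$ equal to one near $M$, and put
\[
 Nf=\chi\rho\,R_w^*R_w(\chi f).
\]
For a smooth function $A$ on $\R^n\times[0,\infty)\times S^{n-1}$, write
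\[
 T_Af(x)=\int_{\R^n}\frac{A(x,|z|,z/|z|)}{|z|}\,f(x+z)\,dz .
\]
We first show that $N$ has this form.

\begin{lemma}
\label{kernel}
We have $N=T_A$, where $A$ is smooth and compactly supported, and
\begin{equation}
\label{frozen}
 A(x,0,\omega)=\int_{S^{n-1}}\delta\big(\omega\cdot d_x\varphi(x,\theta)\big)\,|a(x,\theta)|^2\,d\theta,\qquad x\in M .
\end{equation}
For $(\tilde\varphi,\tilde w)$ near $(\varphi,w)$ in $C^K(M'\times S^{n-1})$, the corresponding operator is $\tilde N=T_{\tilde A}$, with $\tilde A$ supported in a fixed compact set. Moreover $\tilde A\to A$ in $C^{K-2}$ as $(\tilde\varphi,\tilde w)\to(\varphi,w)$.
\end{lemma}

\begin{proof}
Let $P$ be the compact set of $(x,t,\omega)$ with $x,x+t\omega\in\supp\chi$. Near $P\times S^{n-1}$ define
\[
 \psi=\frac{\varphi(x+t\omega,\theta)-\varphi(x,\theta)}{t}.
\]
For small $t$ this equals $\int_0^1\omega\cdot d_x\varphi(x+\tau t\omega,\theta)\,d\tau$. So $\psi$ is smooth up to $t=0$, and it depends continuously in $C^{K-1}$ on $\varphi\in C^K$. Its gradient in $\theta\in\R^n$ is nonzero, by the Bolker condition when $t>0$ and by the Hessian condition when $t=0$. By Euler's identity the radial derivative of $\psi$ is $\psi$. Hence zero is a regular value of $\psi$ on $S^{n-1}$, and we may set
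\[
 A(x,t,\omega)=\int_{S^{n-1}}\delta(\psi)\,W\,d\theta,\qquad W=\overline{(\chi a)(x,\theta)}\,(\chi a)(x+t\omega,\theta).
\]
By \eqref{coarea} and \eqref{adjoint}, the kernel of $N$ at $(x,x+t\omega)$ is $\int\delta(t\psi)W\,d\theta=A/t$. To justify exchanging the integrals, replace $\delta$ by an approximate identity. The $\theta$-integral is then uniformly $O(1/t)$, which is locally integrable on $\R^n$, and dominated convergence applies.

Cover the zeros of $\psi$ in $P\times S^{n-1}$ by finitely many patches on which $\partial_{\theta_1}\psi\ne0$, for suitable coordinates $(\theta_1,\theta')$ on the sphere. In each patch the zero set is a graph $\theta_1=\Theta(x,t,\omega,\theta')$. Using a partition of unity, $A$ is a finite sum of integrals
\[
 \int\frac{\kappa W}{|\partial_{\theta_1}\psi|}\Big|_{\theta_1=\Theta}\,d\theta'
\]
with fixed smooth cut-offs $\kappa$. The same patches serve for all nearby data. By the implicit function theorem, $\Theta$ is smooth and depends continuously on $\psi$ in $C^{K-1}$. This gives the remaining assertions.
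\end{proof}

The next lemma is the only operator bound we need.

\begin{lemma}
\label{bound}
For smooth $A$ supported in a fixed compact set,
\[
 \|T_Af\|_{H^{n-1}}\le C\|A\|_{C^{3n}}\|f\|_{L^2}.
\]
If $A$ vanishes at $t=0$, then $\|T_Af\|_{H^{n-1}}\le C_A\|f\|_{H^{-1/2}}$.
\end{lemma}

\begin{proof}
The compactly supported function $k(x,z)=|z|^{-1}A(x,|z|,z/|z|)$ satisfies
\[
 |\partial_x^\alpha\partial_z^\beta k|\le B|z|^{-\gamma-|\beta|},\qquad|\alpha|\le2n,\quad|\beta|\le n,
\]
with $\gamma=1$ and $B=C\|A\|_{C^{3n}}$. If $A$ vanishes at $t=0$, then $A/t$ is smooth, and the same bound holds with $\gamma=1/2$ and some $B$ depending on $A$.

Let $\hat k(\zeta,\xi)$ be the Fourier transform in both variables, and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $|\xi|\ge1$, split $k$ by a smooth cut-off at $|z|\sim1/|\xi|$. The inner part has $L^1$ norm at most $CB|\xi|^{\gamma-n}$. The $n$-th order $z$-derivatives of the outer part have $L^1$ norm at most $CB|\xi|^\gamma$. Thus $|\hat k|\le CB\langle\xi\rangle^{\gamma-n}$, the case $|\xi|\le1$ being trivial. Applying this to $(1-\Delta_x)^nk$ gives
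\[
 |\hat k(\zeta,\xi)|\le CB\langle\zeta\rangle^{-2n}\langle\xi\rangle^{\gamma-n}.
\]
Now $\widehat{T_Af}(\xi')=(2\pi)^{-n}\int\hat k(\xi'-\xi,-\xi)\hat f(\xi)\,d\xi$ and $\langle\xi'\rangle\le2\langle\xi'-\xi\rangle\langle\xi\rangle$. Therefore
\[
 \langle\cdot\rangle^{n-1}|\widehat{T_Af}|\le CB\,\langle\cdot\rangle^{-n-1}*\big(\langle\cdot\rangle^{\gamma-1}|\hat f|\big),
\]
and Young's inequality yields $\|T_Af\|_{H^{n-1}}\le CB\|f\|_{H^{\gamma-1}}$.
\end{proof}

On a small ball, $N$ is a small perturbation of a convolution. Lemma \ref{bound} therefore gives a lower bound as well.

\begin{lemma}
\label{elliptic}
For $f\in L^2(M)$ we have $\|f\|_{L^2}\le C\|Nf\|_{H^{n-1}}+C\|f\|_{H^{-1/2}}$.
\end{lemma}

\begin{proof}
Fix a point of $M$ and translate it to the origin. Let $A_0(\omega)=A(0,0,\omega)$ and $\nu(\theta)=d_x\varphi(0,\theta)$. By \eqref{frozen} and Fourier inversion in one variable, for $u\in\ccinf(\R^n)$,
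\[
 T_{A_0}u(x)=\frac1{2\pi}\int_{S^{n-1}}\int_\R e^{i\tau x\cdot\nu(\theta)}\,\hat u(\tau\nu(\theta))\,|a(0,\theta)|^2\,d\tau\,d\theta .
\]
For each sign of $\tau$, the map $(\tau,\theta)\mapsto\xi=\tau\nu(\theta)$ is a finite covering of $\R^n\setminus0$, with Jacobian $|\tau|^{n-1}|\det\partial_\theta\nu|$. So $T_{A_0}$ is a Fourier multiplier comparable to $|\xi|^{1-n}$. By Plancherel's theorem, $\|u\|_{L^2}\le C_0\|\nabla^{n-1}T_{A_0}u\|_{L^2}$, where $\nabla^{n-1}$ denotes all derivatives of order $n-1$.

Let $B_\ell$ be the ball of radius $\ell$ about the origin, and let $u\in\ccinf(B_1)$. The kernel of $T_{A_0}$ is homogeneous of degree $-1$, so $|\nabla^{n-1}T_{A_0}u(x)|\le C|x|^{-n}\|u\|_{L^2}$ for $|x|\ge2$. This tail is square integrable. We can therefore fix $\ell$, independent of $u$, such that
\[
 \|u\|_{L^2}\le2C_0\|\nabla^{n-1}T_{A_0}u\|_{L^2(B_\ell)}.
\]
As $\epsilon\to0$, the functions $A_\epsilon(x,t,\omega)=A(\epsilon x,\epsilon t,\omega)$ converge to $A_0$ in $C^{3n}$ on compact sets. Only $|x|\le\ell$ and $t\le\ell+1$ enter the last norm. Applying Lemma \ref{bound} to a fixed cut-off times $A_\epsilon-A_0$, we find for small $\epsilon$ that
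\[
 \|u\|_{L^2}\le4C_0\|\nabla^{n-1}T_{A_\epsilon}u\|_{L^2(B_\ell)}.
\]
If $f(x)=u(x/\epsilon)$, then $Nf(\epsilon x)=\epsilon^{n-1}T_{A_\epsilon}u(x)$. Hence $\|f\|_{L^2}\le4C_0\|Nf\|_{H^{n-1}}$ for $f\in\ccinf(B_\epsilon)$, and by density for $f\in L^2(B_\epsilon)$.

Cover $M$ by finitely many such balls, and take a subordinate smooth partition of unity $\chi_j$ on $M$. The commutator $[N,\chi_j]$ equals $T_{A^j}$ with $A^j=(\chi_j(x+t\omega)-\chi_j(x))A$, which vanishes at $t=0$. The second part of Lemma \ref{bound} then gives
\[
 \|f\|_{L^2}\le C\sum_j\|N\chi_jf\|_{H^{n-1}}\le C\|Nf\|_{H^{n-1}}+C\|f\|_{H^{-1/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We first claim that $\|f\|_{L^2}\le C_1\|Nf\|_{H^{n-1}}$ on $L^2(M)$ for some $C_1$. Otherwise there are unit vectors $f_j\in L^2(M)$ with $Nf_j\to0$ in $H^{n-1}$. By Rellich's theorem a subsequence converges in $H^{-1/2}$, and by Lemma \ref{elliptic} it converges in $L^2$. The limit is a unit vector $f$ with $Nf=0$. Then $\|R_wf\|_{L^2}^2=\int Nf\,\bar f\,dx=0$, contradicting injectivity.

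Since $K-2=3n$, Lemmas \ref{kernel} and \ref{bound} give a $C^K$ neighborhood of $(\varphi,w)$ on which $\|(N-\tilde N)f\|_{H^{n-1}}\le\|f\|_{L^2}/(2C_1)$. On this neighborhood,
\[
 \|f\|_{L^2}\le2C_1\|\tilde Nf\|_{H^{n-1}}\le C\|\tilde R_{\tilde w}^*\tilde R_{\tilde w}f\|_{H^{n-1}(M_1)},\qquad f\in L^2(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
By Theorem \ref{stability}, the injective pairs are stable and form an open set. Analytic pairs are injective by section 3.

For density, approximate $\varphi$ and $a$ in $C^{K+1}(\supp\chi\times S^{n-1})$ by polynomials $\varphi'$ and $a'$ in $(x,\theta)$, with $\varphi'$ real. Put
\[
 \tilde\varphi=\varphi+\chi(\varphi'-\varphi),\qquad\tilde a=a+\chi(a'-a),\qquad\tilde w=\frac{\tilde a}{|d_x\tilde\varphi|_g\,\rho},
\]
and extend $\tilde\varphi$ and $\tilde a$ homogeneously in $\theta$. Then $(\tilde\varphi,\tilde w)$ is $C^K$-close to $(\varphi,w)$ and agrees with it off a fixed compact set. The map $(x,\theta)\mapsto(d_\theta\varphi,\theta)$ is an embedding of $M_1\times S^{n-1}$, and embeddings are open in the strong $C^1$ topology \cite[Chapter 2, Theorem 1.4]{hirsch}. So for close enough approximations, $\tilde\varphi$ is a defining function satisfying the Bolker condition and $\tilde w$ is a weight. Both $\tilde\varphi$ and $\tilde a$ are analytic, in our chart, on an open neighborhood of $M$. Section 3, with that neighborhood in place of $M_1$, shows that $\tilde R_{\tilde w}$ is injective on $L^2(M)$.
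\end{proof}

\end{document}
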